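\documentclass[11pt]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,float}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathbb B}
\newcommand{\K}{\mathbb K}
\newcommand{\M}{\mathcal M}
\newcommand{\D}{\mathcal D}
\newcommand{\FF}{\mathscr F}
\newcommand{\MM}{\mathscr M}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Ziv}{\v{Z}ivanovi\'c}
\DeclareMathOperator{\Core}{Core}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
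\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\PSS}{PSS}

\title{Floer-theoretic filtration on Hitchin systems of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Floer-theoretic filtration $\FF$ of Ritter--\Ziv{} on the top cohomology of every smooth semiprojective Calabi--Yau variety. The class dual to a component of the core enters the filtration at the weighted order of vanishing of the equations of the core along that component. For Higgs moduli of dimension $2n$ we deduce that $\MM_{\lambda^n}\subset\FF_\lambda\subset\MM_\lambda$, where $\MM$ is the multiplicity filtration, and that both exponents are optimal. The case $n=1$ is a conjecture of Szab\'o--\Ziv. We compute $\FF$ explicitly for Hilbert schemes of points and for stable Higgs bundles of any rank.
\end{abstract}

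\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A smooth moduli space $\M$ of Higgs bundles, of complex dimension $2n$, comes with a proper Hitchin map
\[
h=(h_1,\dots,h_n):\M\to\mathcal B\cong\C^n .
\]
Often it also has a $\C^*$-action under which each $h_j$ has a positive weight $d_j$. Then $\M$ retracts onto the core $h^{-1}(0)$, and the irreducible components $E$ of the core give a basis of $H_{2n}(\M)$. We write $E^\vee$ for the dual basis of the top cohomology $H^{2n}(\M)$. Coefficients are in a field $\B$ of characteristic zero.

This group has three filtrations. The first is the perverse filtration of $h$. The second is the Floer-theoretic filtration $\FF_\lambda$ of Ritter--\Ziv{} \cite{RZ1,RZ2}, which records the slope $\lambda$ at which a class dies in Hamiltonian Floer cohomology. We always mean its specialisation to $H^*(\M;\B)$, recalled in Section~\ref{sec:floer}. The third is the \textbf{multiplicity filtration} of Szab\'o--\Ziv{} \cite{SZ},\footnote{The generators are written $[E]$ in \cite{SZ}. They must be read as the dual basis, as in the computation of \cite[Section 3.5]{SZ}, since the Poincar\'e duals of the components do not span $H^{2n}(\M)$.}
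\[
\MM_\lambda=\la E^\vee\mid \overline m(E)\le\lambda\ra,\qquad \overline m(E)=\mult(E)/\max_{E'}\mult(E'),
\]
where $\mult(E)$ is the multiplicity of $E$ in the scheme $h^{-1}(0)$.

The main theorem of \cite{SZ} compares these filtrations for $n=1$. It covers the Painlev\'e I, II and IV spaces and the parabolic spaces $\M_\Gamma$, which resolve the quotient of the cotangent bundle of an elliptic curve by $\Gamma\in\{0,\Z/2,\Z/3,\Z/4,\Z/6\}$. For the latter it says the following.

\begin{prop}[{\cite[Theorem 4.4]{SZ}}]
On $H^2(\M_\Gamma)$ one has $\rk\FF_\lambda=\rk\MM_\lambda$ for all $\lambda$.
\end{prop}

The equality of the subspaces themselves is \cite[Conjecture 4.3]{SZ}, verified there for $|\Gamma|\le2$. The same paper asks what happens in higher dimensions, in particular for the Higgs moduli spaces $\Hilb^n(\M_\Gamma)$ of \cite{Gr}. Since then, Minets--\Ziv{} \cite{MZ} have computed the multiplicities for these Hilbert schemes and discussed the three filtrations, and \Ziv{} \cite{Z} has expressed the perverse filtration of $\Hilb^n(\Sigma\times\C)$, for a curve $\Sigma$, in the basis $E^\vee$. To our knowledge the conjecture has remained open.

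Our first result determines the subspaces $\FF_\lambda$ in every dimension, for a class of spaces much larger than Higgs moduli.

\begin{de}\label{de:CY}
A \textbf{Calabi--Yau $\C^*$-variety} is a smooth connected non-compact quasi-projective variety $Y$ with an algebraic $\C^*$-action, a nowhere vanishing algebraic volume form $\Theta$, and a proper morphism $h=(h_j)$ to an affine space, such that $h_j(t\cdot y)=t^{d_j}h_j(y)$ with $d_j>0$. We fix any $S^1$-invariant K\"ahler form $\omega$ with a proper moment map $H$. For an irreducible closed subvariety $Z$ of $\Core(Y)=h^{-1}(0)$, the \textbf{weighted order} along $Z$ is
\[
\nu(Z)=\min_j\frac{\ord_Z(h_j)}{d_j}.
\]
\end{de}

\begin{thm}\label{thm:main}
Let $Y$ be a Calabi--Yau $\C^*$-variety whose core has dimension $n$. For all $\lambda\ge0$,
\[
\FF_\lambda H^{2n}(Y)=\la E^\vee\mid\nu(E)\le\lambda\ra,
\]
where $E$ runs over the $n$-dimensional components of the core.
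\end{thm}

In particular, these subspaces do not depend on $\omega$. Call $Y$ a \textbf{weight-one system} if $\dim Y=2n$, the target of $h$ is $\C^n$, and $Y$ has an algebraic symplectic form of weight $1$. This is the structure on ordinary and parabolic Higgs moduli given by rescaling the Higgs field.

\begin{thm}\label{thm:compare}
On the top cohomology of any weight-one system of dimension $2n$,
\[
\MM_{\lambda^n}\subset\FF_\lambda\subset\MM_\lambda\qquad\text{for all }\lambda\ge0.
\]
In particular $\FF_\lambda=\MM_\lambda$ on $H^2(\M_\Gamma)$, so \cite[Conjecture 4.3]{SZ} holds. For every $n$, both exponents $n$ and $1$ are optimal. On $\Hilb^n(\M_\Gamma)$ the filtrations $\FF$ and $\MM$ agree if and only if $n=1$, or $n=2$ and $\Gamma=0$.
\end{thm}

The weighted order is easier to compute than the multiplicity.

\begin{thm}\label{thm:table}
Let $\M$ be one of the $2$-dimensional spaces above, and let $d$ be the weight of its Hitchin map. For the spaces in Table~\ref{table}, the class $E^\vee$ enters $\FF$ at the listed value.
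\end{thm}

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|p{0.3\textwidth}|p{0.36\textwidth}|c|}
\hline
Space & Component $E$ & $\nu(E)$\\
\hline\hline
$\M$ & a curve $C\subset\Core(\M)$ & $\mult(C)/d$\\
\hline
$\Hilb^n(\M)$ & punctual subschemes of lengths $\ell_j$ moving along curves $C_j\subset\Core(\M)$ & $\min_j\mult(C_j)/(d\ell_j)$\\
\hline
stable Higgs bundles of coprime rank and degree, genus $\ge2$ & closure of the downward flow from Hodge bundles $V_0\oplus\dots\oplus V_{\ell-1}$ & $1/\ell$\\
\hline
\end{tabular}
\caption{The Floer-theoretic filtration on top cohomology.}\label{table}
\end{table}

One inclusion in Theorem~\ref{thm:main} has a version in lower degrees.

\begin{thm}\label{thm:upper}
Let $Y$ be a Calabi--Yau $\C^*$-variety and $Z\subset\Core(Y)$ an irreducible closed subvariety with $\nu(Z)>\lambda$. Then every class in $\FF_\lambda H^*(Y)$ vanishes on $[Z]$.
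\end{thm}

To prove this in Section~\ref{sec:upper}, we run a continuation map against the direction allowed by the maximum principle. Compactness is restored by asking $h$ to vanish to weighted order greater than $\lambda$ at one point of the domain. This condition prevents us from perturbing the complex structure at that point, so sphere bubbling there has to be excluded by an algebraic dimension count. The opposite inclusion follows from a rank estimate of \cite{RZ1}, once its indices are matched with components of the core in Section~\ref{sec:lower}.

Links between Floer cohomology and orders of vanishing go back to McLean \cite{McL} and to the arc--Floer conjecture of \cite{BFLN}. Tangency conditions on holomorphic curves were developed in \cite{CM}, and used in PSS maps in \cite{GP}.

We do not determine $\FF$ below the top degree, nor the unspecialised filtration over the Novikov field. Both questions are left open here.

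\section{Floer theory of a Calabi--Yau $\C^*$-variety}\label{sec:floer}

In this section we recall what we need from \cite{RZ1}; a summary is in \cite[Section 2]{SZ}. Let $Y$ be as in Definition~\ref{de:CY}, with complex structure $I$, and put $m=\dim Y$ and $n=\dim\Core(Y)$. The core is a deformation retract of $Y$.

Let $\K$ be the Novikov field of series $\sum n_jT^{a_j}$ with $n_j\in\B$ and $a_j\to\infty$. For irrational $\lambda>0$ there is a graded continuation map
\[
c^*_\lambda:H^*(Y;\K)\to HF^*(H_\lambda),
\]
where $H_\lambda=\lambda H$ outside a compact set. The space $\FF_\lambda\subset H^*(Y;\B)$ consists of $0$ and the initial terms $x_0$ of the elements $x_0T^a+(\text{higher powers of }T)$ of $\ker c_\lambda^*$. It has the same rank as $\ker c_\lambda^*$. For rational $\lambda$, one sets $\FF_\lambda=\FF_{\lambda'}$ with $\lambda'$ irrational and slightly larger.

Given a component $F$ of the fixed locus, with tangent weights $w_1,\dots,w_m$, put
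\[
\sigma_\lambda(F)=\sum_i\lceil\lambda w_i\rceil .
\]
For irrational $\lambda$, the Floer-theoretic index of \cite{RZ1} equals $\mu_\lambda(F)=2(m-\dim F-\sigma_\lambda(F))$.

\begin{prop}[{\cite{RZ1}; see \cite[Propositions 2.4 and 2.7]{SZ}}]\label{prop:RZ}
For irrational $\lambda>0$,
\[
\rk\FF_\lambda H^k(Y)\ge b_k(Y)-\sum_Fb_{k-\mu_\lambda(F)}(F).
\]
\end{prop}

We also need a chain-level model of $c_\lambda^*$, and a variant of the maximum principle of \cite{RZ1}. Let $d$ be the least common multiple of the $d_j$, and set
\[
\Psi=(h_j^{d/d_j})_j,\qquad\varrho=\tfrac1{2\pi d}\log|\Psi|,\qquad Y_0=\{\varrho<0\}.
\]
Write $z=e^{2\pi(s+it)}$ for $(s,t)\in\R\times S^1$. A \textbf{datum} is a smooth family $(J_z,K_z)$ of compatible almost complex structures and Hamiltonians. Its \textbf{solutions} are the finite-energy maps $u:\R\times S^1\to Y$ with
\[
\partial_su+J_z(\partial_tu-X_{K_z})=0 .
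\]
Let $a,b$ be smooth functions of $s$ such that $a+b'$ is non-increasing, $b\le0$, and $b=0$ for $s\gg0$. The datum has \textbf{profile} $(a,b)$ if $(J_z,K_z)=(I,a(s)H)$ on $\{\varrho\ge b(s)\}$. A solution is \textbf{confined} if $\phi:=\varrho\circ u-b$ is negative everywhere.

\begin{lm}\label{lm:max}
Suppose that $\limsup\phi<0$ as $s\to-\infty$. Suppose that either the same holds as $s\to+\infty$, or $K_z=0$ for $s\gg0$ and $J_z$ and $u$ extend smoothly over $z=\infty$. Then $u$ is confined.
\end{lm}

\begin{proof}
Where $\phi>0$, the map $\exp(2\pi d\int^sa)\,\Psi\circ u$ is holomorphic, so $\Delta\phi\ge-(a+b')'\ge0$. In the second case, the same holds in a holomorphic chart at $\infty$. Hence $\phi\le0$.

The datum differs from $(I,aH)$ by terms vanishing to infinite order along the smooth hypersurface $\{\varrho=b(s)\}$. So near a zero of $\phi$, the same computation gives $\Delta\phi\ge C\phi$ for some $C>0$. By Hopf's strong maximum principle, $\{\phi=0\}$ is open. It is also closed, and it misses the negative end, so it is empty.
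\end{proof}

Likewise, a $J_z$-sphere which meets $\{\varrho<b(s)\}$ is contained in it. So all curves stay where the datum can be perturbed, and since $c_1(Y)=0$, the transversality methods of \cite{HS,MS} apply.

Choose a generic $s$-independent datum $(J_t,H_\lambda)$ of profile $(\lambda,0)$. All its $1$-periodic orbits $\xi$ lie in $Y_0$, and they generate the $\Z$-graded Floer complex, whose differential $\partial$ has its input at $s=+\infty$. Only contractible orbits will matter. We fix a capping for each, so that every solution has a class $A\in H_2(Y;\Z)$, and is counted with weight $T^{\omega(A)}$.

Choose a Morse--Smale function which equals $H$ outside a compact set. The stable manifold $W^s(p)$ of a critical point $p$, for the negative gradient flow, has codimension $|p|$. Let $\beta(s)$ be non-increasing, equal to $1$ for $s\le0$ and to $0$ for $s\ge1$. Choose a generic \textbf{PSS datum} of profile $(\lambda\beta,0)$, which equals $(J_t,H_\lambda)$ for $s\le0$, has $K_z=0$ for $s\ge1$, and extends smoothly over $z=\infty$. Counting its solutions with $u(\infty)\in W^s(p)$ gives a chain map $\PSS$ from Morse cochains to Floer cochains \cite{PSS}, and this map induces $c_\lambda^*$.

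\section{Lower bound from valuations}\label{sec:lower}

We attach a valuation to each fixed component, by twisting a monomial valuation with the action. Such twists are familiar from K-stability \cite{Li}.

Note first that $\Theta$ is homogeneous. Indeed, a unit on $Y$ pulls back to a nowhere vanishing polynomial under each orbit map $\C\to Y$. So it only takes the finitely many values that it takes on the fixed locus, and is constant. Hence $t^*\Theta$ is a constant multiple of $\Theta$.

\begin{prop}\label{prop:val}
Let $\lambda>0$ be irrational. Every fixed component $F$ has $\sigma_\lambda(F)\ge m-n$. The number of $F$ with equality is at most the number of $n$-dimensional components $E$ of the core with $\nu(E)>\lambda$.
\end{prop}

\begin{proof}
By Sumihiro's theorem, a point $p\in F$ has an invariant affine neighbourhood $U$. Choose homogeneous $x_1,\dots,x_m\in\C[U]$ which are local coordinates centred at $p$, with weights $w_i\ne0$ exactly for $i\le e$. For $i\le e$ put
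\[
a_i=\lceil\lambda w_i\rceil,\qquad\epsilon_i=a_i-\lambda w_i>0 .
\]
Expand $f\in\C[U]$ as $\sum_{\alpha\in\Z_{\ge0}^e}f_\alpha x^\alpha$ with $f_\alpha\in\C[[x_{e+1},\dots,x_m]]$. If $f$ has weight $w$, then
\begin{equation}\label{eq:twist}
\alpha\cdot a=\lambda w+\alpha\cdot\epsilon\qquad\text{whenever }f_\alpha\ne0 .
\end{equation}
Let $\kappa$ be the fraction field of $\C[[x_{e+1},\dots,x_m]][\zeta_1,\dots,\zeta_e]$, with its partial derivatives $\partial_1,\dots,\partial_m$. By \eqref{eq:twist}, the substitution $x_i=\zeta_it^{a_i}$ for $i\le e$ defines an embedding $\iota:\C(Y)\to\kappa((t))$. The valuation $v=\ord_t\circ\,\iota$ satisfies
\begin{equation}\label{eq:vh}
v(h_j)>\lambda d_j\qquad\text{for all }j .
\end{equation}
As $h$ is proper, $v$ has a centre $Z$ on $Y$, and $Z\subset\Core(Y)$. Put $c=\codim Z\ge m-n$.

Choose \'etale coordinates $y_1,\dots,y_m$ at the generic point of $Z$, with $Z=\{y_1=\dots=y_c=0\}$. The function $dy_1\wedge\dots\wedge dy_m/\Theta$ is a unit there, so its valuation is $0$. The function $dx_1\wedge\dots\wedge dx_m/\Theta$ is homogeneous and nonzero at $p$. So it has weight $0$, and its valuation is $0$ by \eqref{eq:twist}. Let $\partial_i$ act on $\kappa((t))$ coefficient-wise. The chain rule gives
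\[
\sigma_\lambda(F)=\ord_t\det(\partial_i\iota x_j)=\ord_t\det(\partial_i\iota y_j)\ge\sum_{j\le c}v(y_j)\ge c\ge m-n .
\]

Suppose that equality holds. Then $Z$ is an $n$-dimensional component $E$ of the core. Let $\eta_j\in\kappa$ be the coefficient of $t$ in $\iota y_j$ for $j\le c$, and its constant term for $j>c$. The coefficient of $t^c$ in $\det(\partial_i\iota y_j)$ is $\det(\partial_i\eta_j)$, and it is nonzero. So the $\eta_j$ are algebraically independent. The residue field $\C(E)\subset\kappa$ is algebraic over $\C(\eta_{c+1},\dots,\eta_m)$, hence $\eta_1,\dots,\eta_c$ are algebraically independent over $\C(E)$. A function of order $l$ along $E$ is a form of degree $l$ in $y_1,\dots,y_c$ whose coefficients do not all vanish on $E$, and therefore its valuation is $l$. Thus $v=\ord_E$, and \eqref{eq:vh} gives $\nu(E)>\lambda$.

It remains to see that $v$ determines $F$. The formula $\tilde v(f)=\min\{\alpha\cdot\epsilon\mid f_\alpha\neq0\}$ defines a $\C^*$-invariant valuation with centre $F$. By \eqref{eq:twist}, $\tilde v(f)=v(f)-\lambda w$ for every rational function $f$ of weight $w$. On any invariant affine open set, the value of an invariant valuation on a regular function is the minimum of its values on the homogeneous components. So $v$ determines $\tilde v$, and hence $F$.
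\end{proof}

Since $2n-\mu_\lambda(F)=2\dim F+2(\sigma_\lambda(F)-m+n)$, Propositions~\ref{prop:RZ} and \ref{prop:val} give, for irrational $\lambda$,
\begin{equation}\label{eq:lower}
\rk\FF_\lambda H^{2n}(Y)\ \ge\ b_{2n}(Y)-\#\{F\mid\sigma_\lambda(F)=m-n\}\ \ge\ \#\{E\mid\nu(E)\le\lambda\}.
\end{equation}

\section{Upper bound from curves with jet constraints}\label{sec:upper}

Let $J_NY$ be the variety of $N$-jets $\operatorname{Spec}\C[z]/(z^{N+1})\to Y$, and write $j^Nu$ for the $N$-jet at $0$ of a holomorphic disc $u$. Let $S\subset J_NY$ be an irreducible closed subvariety of codimension $c$ which lies over the core. The fibres of $J_NY\to Y$ are affine spaces, so the pull-back of the class of $S$ by a continuous section does not depend on the section. Denote by $\la S\ra$ its image under
\[
H^{2c}(Y,Y\setminus\Core(Y))\to H^{2c}_c(Y)\cong H_{2m-2c}(Y).
\]

\begin{thm}\label{thm:jets}
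Let $\lambda>0$ be irrational and $N\ge\lambda d$. Suppose that $\Psi\circ\gamma$ vanishes to order greater than $\lambda d$ for every $\gamma\in S$. Then every class in $\FF_\lambda$ vanishes on $\la S\ra$.
\end{thm}

Theorem~\ref{thm:upper} follows: increase $\lambda$ slightly to make it irrational, and take for $S$ the variety of all $N$-jets centred on $Z$. The proof of Theorem~\ref{thm:jets} occupies the next four subsections.

\subsection{Bubbling at the constrained point}

The following lemma says that bubbling at $0$ forces the limit disc to satisfy one more condition than the approximating discs. Its fibre-dimension estimate is the one in the change of variables formula of Denef--Loeser \cite{DL}. Families of arcs which fail to lift to a resolution play a similar role in the Nash problem \cite{dFD}.

\begin{lm}\label{lm:bubble}
There are countably many closed subvarieties $S_i\subset J_{N_i}Y$, of codimension at least $c+1$, with the following property. Let $u_l,u:\Delta\to Y$ be holomorphic discs of bounded area in a compact subset of $Y$. Suppose that $j^Nu_l\in S$, and that $u_l\to u$ locally uniformly on $\Delta\setminus0$. Then either a subsequence converges uniformly near $0$, or $j^{N_i}u\in S_i$ for some $i$.
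\end{lm}

\begin{proof}
Embed $Y\subset\C P^M$, and let $\widehat Y\subset\C^{M+1}\setminus0$ be the punctured cone over $Y$. Together with the invariant $1$-form on $\C^*$, the form $\Theta$ gives a scaling-invariant volume form $\widehat\Theta$ on $\widehat Y$. Let $\pi=(x_0,\dots,x_m):\C^{M+1}\to\C^{m+1}$ be a linear map with no zero on $\widehat Y$. Its Jacobian
\[
\rho=dx_0\wedge\dots\wedge dx_m/\widehat\Theta
\]
is a regular function on $\widehat Y$, homogeneous of degree $m+1$. At any given point, a general $\pi$ has $\rho\ne0$. So we can fix finitely many $\pi$ for which the sets $\{\rho\ne0\}$ cover $Y$. There will be one $S_i$ for each such $\pi$ and each integer $\delta\ge1$.

\emph{Step 1: a dimension count.} Put $e=(m+1)\delta$ and $q=N+1+3e$. Consider the affine space of pairs $(P,f)$, where $P$ is a monic polynomial of degree $e$, and $f$ is an $(m+1)$-tuple of polynomials of degree less than $q$. Write $Q=z^{N+1}P^3$. Let $\mathcal Z$ be the set of pairs for which there is a map $\gamma:\operatorname{Spec}\C[z]/(Q)\to\widehat Y$ such that
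\[
\pi\circ\gamma=f,\qquad(\rho\circ\gamma)=(P)\text{ as ideals},\qquad j^N\gamma\text{ projects into }S .
\]
We claim that $\mathcal Z$ is constructible and that
\begin{equation}\label{eq:dimZ}
\dim\mathcal Z\le(m+1)q-e-c .
\end{equation}

Fix the type of the factorisation $P=\prod_{i=0}^k(z-z_i)^{e_i}$, where the $z_i$ are distinct, $z_0=0$, $e_0\ge0$, and $e_i\ge1$ for $i\ge1$. Then $\gamma$ is a tuple of jets $\gamma_i$ at $z_i$, of lengths $q_0=N+1+3e_0$ and $q_i=3e_i$, and $\rho\circ\gamma_i$ has order exactly $e_i$. The admissible tuples $(z_i,\gamma_i)$ form a variety $W$. The points $z_1,\dots,z_k$ give $k$ parameters. On the other hand, each $\gamma_i$ with $i\ge1$ is centred on $\{\rho=0\}$, and $\gamma_0$ satisfies a condition of codimension $c$. Hence $\dim W\le(m+1)q-c$.

In \'etale coordinates on $\widehat Y$, replace $\gamma_i$ by $\gamma_i+(z-z_i)^{q_i-e_i}\eta$, where $\eta$ is a vector of polynomials modulo $(z-z_i)^{e_i}$. This preserves $W$, because $q_i-e_i>e_i$ and $q_0-e_0>N$. As $2(q_i-e_i)\ge q_i$, it changes $\pi\circ\gamma_i$ by exactly $(z-z_i)^{q_i-e_i}d\pi(\eta)$. The determinant of $d\pi$ along $\gamma_i$ has order $e_i$. By the Smith normal form, the kernel of $d\pi$ modulo $(z-z_i)^{e_i}$ therefore has dimension $e_i$. So every non-empty fibre of $W\to\mathcal Z$ has dimension at least $\sum e_i=e$. There are finitely many types, and the claim follows.

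\emph{Step 2: the subvarieties.} Every $(P,f)\in\mathcal Z$ has $f(0)\ne0$. Thus the closed set
\[
G=\{g\in J_{q-\delta-1}\C^{m+1}\mid(z^e,z^\delta g)\in\overline{\mathcal Z}\}
\]
embeds in $\overline{\mathcal Z}\setminus\mathcal Z$. By \eqref{eq:dimZ}, $\dim G\le(m+1)(q-\delta)-c-1$, that is, $\codim G\ge c+1$. Consider the $(q-\delta-1)$-jets in $\{\rho\ne0\}\subset Y$ all of whose lifts to $\widehat Y$ are mapped into $G$ by $\pi$. Since $\pi$ is \'etale where $\rho\ne0$, these jets form a locally closed set of codimension at least $c+1$. Let $S_i$ be its closure.

\emph{Step 3: limits of discs.} Choose $\pi$ with $\rho\ne0$ over $u(0)$, and number the coordinates so that $x_0\ne0$ there. Shrink $\Delta$ so that $\rho$ and $x_0$ have no zero over $u(\overline\Delta)$, and $u_l\to u$ near $\partial\Delta$. Let $R_l$ be the monic polynomial whose roots are the intersections of $u_l$ with $\{x_0=0\}$, with multiplicities. These roots tend to $0$. By Stokes' theorem and the area bound, $\deg R_l$ is bounded, so we may assume that it equals a constant $\delta$.

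Lift $u_l$ and $u$ to discs $\hat u_l$ and $\hat u$ in $\widehat Y$ with $x_0\circ\hat u_l=R_l$ and $x_0\circ\hat u=1$. Then $\hat u_l\to z^\delta\hat u$ in $\C^{M+1}$, uniformly on $\partial\Delta$ and hence on $\Delta$. If $\delta=0$, we are in the first case of the lemma.

Let $\delta\ge1$. As $\rho\circ\hat u_l\to z^e\,\rho\circ\hat u$, the zeros of $\rho\circ\hat u_l$ are the roots of a monic polynomial $P_l$ of degree $e$, and $P_l\to z^e$. Let $\psi$ be any holomorphic function without zeros near $\overline\Delta$, and let $f_l$ be the remainder of $\pi(\psi\hat u_l)$ on division by $z^{N+1}P_l^3$. Then $(P_l,f_l)\in\mathcal Z$. Remainders are given by Cauchy integrals over $\partial\Delta$, so $f_l$ converges to $z^\delta\pi(\psi\hat u)$ modulo $z^q$. Thus the jet of $\pi(\psi\hat u)$ lies in $G$ for every $\psi$, and the jet of $u$ lies in $S_i$.
\end{proof}

\subsection{Caps and spheres}

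From now on assume the hypotheses of Theorem~\ref{thm:jets}, and put $k=2m-2c$. The Floer, Morse and PSS data of Section~\ref{sec:floer} stay fixed.

Choose smooth functions $\chi,\tau$ with values in $[0,1]$, where $\chi(s)=0$ for $s\le-2$ and $\chi(s)=1$ for $s\ge-1$, while $\tau(0)=0$ and $\tau(R)=1$ for $R\ge1$. For $R\ge0$ define the profiles
\begin{align*}
a_\infty(s)&=\lambda\chi(s),&b_\infty(s)&=-\int_s^\infty\big(\lambda-a_\infty(s')\big)\,ds',\\
a_R(s)&=\lambda\tau(R)\chi(s)\beta(s-R),&b_R(s)&=-\int_s^\infty\big(\lambda\beta(s'-R)-a_R(s')\big)\,ds' .
\end{align*}
Note that $b_R=b_\infty$ for $R\ge1$. For $0<r\le e^{-4\pi}$, an \textbf{$r$-system} $\D$ consists of the following data, all equal to $(I,0)$ for $|z|\le r$.
\begin{enumerate}
\item A datum of profile $(a_\infty,b_\infty)$, equal to $(J_t,H_\lambda)$ for $s\ge0$. Its solutions are called \textbf{caps}.
\item A smooth family of data of profiles $(a_R,b_R)$, which have $K_z=0$ for $s\ge R+1$ and extend smoothly over $z=\infty$. For $R\ge2$, the datum equals (1) for $s\le R$, and equals the PSS datum translated by $R$ for $s\ge0$. The solutions $(R,u)$ are called \textbf{spheres}.
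\end{enumerate}
An $r$-system is also an $r'$-system for $r'<r$. We use the $C^\infty$-topology on $J$ and $K\,dt$, over $|z|\le1$ for (1) and over $[0,2]\times\C P^1$ for (2).

Caps and spheres extend holomorphically over $z=0$. For $s\le-2$, all the functions $b$ above have slope $\lambda$. So if $\Psi\circ u$ vanishes at $0$ to order greater than $\lambda d$, then $\varrho\circ u-b\to-\infty$ as $s\to-\infty$. Lemma~\ref{lm:max} gives
\begin{equation}\label{eq:confined}
\ord_0(\Psi\circ u)>\lambda d\quad\Longrightarrow\quad u\text{ is confined}.
\end{equation}
In particular this holds when $j^Nu\in S$. Confined solutions lie in the relatively compact set $Y_0$.

Start with a system whose datum at $R=0$ is $(I,0)$. We only use systems in a small neighbourhood $\mathcal N$ of it. By the energy identity, there is a constant $C$ such that all their confined caps and spheres of class $A$ have energy at most $\omega(A)+C$.

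Fix an energy bound $e_{\max}$, and let $\hbar>0$ be a lower bound for the areas of non-constant $I$-holomorphic maps $\C P^1\to\overline{Y}_0$. Those of area at most $e_{\max}$ have bounded degree, and their images lie in a divisor $U\subset Y$. Indeed, otherwise $Y$ would contain a free rational curve \cite[II.3]{Ko}, and such a curve has $c_1\ge2$.

Let $\ell<\infty$ be the least order of contact with $U$ of a formal arc whose $N$-jet lies in $S$. The preimage of $S$ in $J_{N+\ell}Y$ is irreducible, so its jets with contact order greater than $\ell$ form a closed set of codimension at least $c+1$. We add this set, and the singular locus of $S$, to the list of $S_i$ in Lemma~\ref{lm:bubble}.

Let $W$ be the smooth locus of $S$, or a stratum in a smooth stratification of some $S_i$. Consider the confined solutions whose jet at $0$ lies in $W$. The caps asymptotic to an orbit $\xi$, and the spheres with $u(\infty)\in W^s(p)$, form spaces of expected dimensions
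\begin{equation}\label{eq:dims}
2m-2\codim W-|\xi|\qquad\text{and}\qquad2m-2\codim W-|p|+1 .
\end{equation}
An $r$-system is \textbf{regular} if all these spaces and their slices $R=0$ are transversely cut out, and so are the spaces obtained from them by attaching trees of simple $J_z$-holomorphic bubbles at points with $|z|>r$. As $c_1(Y)=0$, attaching such bubbles lowers the dimension by at least $2$ \cite{HS,MS}.

Regular systems are dense among $r$-systems. Indeed, over the annulus $r<|z|<1$, a confined solution lies where $K$ can be varied freely, and these variations realise every inhomogeneous term supported on the annulus. So the universal moduli spaces are smooth. A holomorphic section of $u^*TY$ over $|z|\le r$ can have any jet at $0$. It can be cut off over the annulus, and a variation of $K$ cancels the error. So the jet maps are submersions, as in \cite{CM}. Bubbles at $|z|>r$ are treated in the usual way, and the Sard--Smale theorem applies to the countably many conditions. For $R\ge2$ it is enough to vary the datum (1).

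\subsection{Compactness}

Call a solution \textbf{relevant} if $j^Nu\in S$ and it is either a cap asymptotic to an orbit with $|\xi|\ge k-1$, or a sphere with $u(\infty)\in W^s(p)$ and $|p|\ge k$. These have expected dimension at most $1$. By \eqref{eq:dims}, the jets of the relevant solutions of a regular system avoid every $S_i$. In particular, these solutions meet $U$ at $0$ with order exactly $\ell$.

Regularity does not exclude bubbles at $0<|z|\le r$, where the complex structure is not generic. We remove them by shrinking $r$. Call an $r$-system \textbf{$e$-clean} if no relevant solution of energy at most $e$ meets $U$ at a point with $0<|z|\le r$.

\begin{lm}\label{lm:compact}
Let $e\le e_{\max}$, and let $\D\in\mathcal N$ be a regular $(e-\hbar)$-clean $r$-system. Let $\D_l\to\D$ be $r'$-systems, for some $r'\le r$. Then any relevant solutions $u_l$ of $\D_l$ of energy at most $e$ have a subsequence converging, without bubbles, to a possibly broken solution. Its component containing $z=0$ is a relevant solution of $\D$ of energy at most $e$.
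\end{lm}

\begin{proof}
By \eqref{eq:confined}, the $u_l$ lie in $Y_0$, so a subsequence has a Gromov--Floer limit. Let $u$ be the cap or sphere in this limit which contains $z=0$. By Cauchy's formula, $\Psi\circ u_l\to\Psi\circ u$ near $0$, so $u$ is confined by \eqref{eq:confined}. By Lemma~\ref{lm:bubble}, either there is no bubble at $0$ and $j^Nu\in S$, or the jet of $u$ lies in some $S_i$.

Discard the bubbles attached at $|z|\le r$. As $c_1(Y)=0$, this changes no index. The original expected dimension is at most $1$. A jet in $S_i$ lowers it by at least $2$, and so does any remaining bubble. By regularity, neither occurs. So $u$ is relevant and there is no bubble at $0$.

If a bubble is attached at a point with $0<|z|\le r$, then it is $I$-holomorphic. Hence $u(z)\in U$, and $u$ has energy at most $e-\hbar$. This contradicts cleanness.
\end{proof}

\begin{lm}\label{lm:clean}
For some $r>0$, the neighbourhood $\mathcal N$ contains a regular $e_{\max}$-clean $r$-system.
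\end{lm}

\begin{proof}
Every system is $e$-clean for $e<0$. So it is enough to pass from a regular $(e-\hbar)$-clean $r$-system $\D\in\mathcal N$, with $e\le e_{\max}$, to a regular $e$-clean $r'$-system in $\mathcal N$.

Consider $u_l\to u$ as in Lemma~\ref{lm:compact}. There cannot be points $z_l\ne0$ with $z_l\to0$ and $u_l(z_l)\in U$. Indeed, each $u_l$ meets $U$ at $0$ with order at least $\ell$. By Hurwitz's theorem, $u$ would meet $U$ at $0$ with order greater than $\ell$, whereas $u$ is relevant.

Applying this with $\D_l=\D$, we find $r'\le r$ such that no relevant solution of $\D$ of energy at most $e$ meets $U$ at $0<|z|\le r'$. Now choose regular $r'$-systems $\D_l\to\D$. If infinitely many are not $e$-clean, we obtain $u_l\to u$ and $z_l\to z_\infty$ with $0<|z_l|\le r'$ and $u_l(z_l)\in U$. The choice of $r'$ excludes $z_\infty\ne0$, and the previous paragraph excludes $z_\infty=0$. So $\D_l$ is $e$-clean for large $l$.
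\end{proof}

\subsection{Proof of Theorem~\ref{thm:jets}}

As $c_\lambda^*$ is graded, it is enough to consider the initial term $x_0$ of a class in $\ker c_\lambda^*$ of degree $k$. After multiplying by a power of $T$, represent that class by a Morse cocycle $x$ which has only non-negative powers of $T$, and whose constant term represents $x_0$. Then $\PSS(x)=\partial y$ for a Floer cochain $y$.

Choose $L>0$ such that the exponents of $T$ in $y$, and the numbers $\omega(A)$ for all Floer trajectories and PSS solutions, are at least $-L$. Put $e_{\max}=2L+C$, and take a system as in Lemma~\ref{lm:clean}. By Lemma~\ref{lm:compact}, the spaces of relevant solutions with $\omega(A)\le2L$ are compact up to breaking. They avoid the singular locus of $S$, so the usual gluing theorems apply. We orient them using the complex normal bundle of $S$.

Define three $\K$-linear functionals by signed counts of isolated relevant solutions, with weights $T^{\omega(A)}$:
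\begin{itemize}
\item $\Phi(\xi)$ counts caps with $\omega(A)\le2L$, for $|\xi|=k$;
\item $G(p)$ counts spheres with $R=0$ and $\omega(A)\le0$, for $|p|=k$;
\item $\Xi(p)$ counts spheres with any $R$ and $\omega(A)\le0$, for $|p|=k+1$.
\end{itemize}
The ends of the one-dimensional spaces of caps with $\omega(A)\le L$ give $\Phi(\partial\xi)=O(T^{>L})$ for $|\xi|=k-1$. Hence $\Phi(\partial y)=O(T^{>0})$.

The one-dimensional spaces of spheres with $\omega(A)\le0$ have three kinds of ends: $R=0$, the breaking of a Morse trajectory, and $R\to\infty$, where the sphere splits into a cap and a PSS solution. Therefore
\[
\Phi(\PSS(x))=\pm G(x)\pm\Xi(\partial x)+O(T^{>0}).
\]
Since $\partial x=0$ and $\PSS(x)=\partial y$, we conclude that $G(x)=O(T^{>0})$.

Finally we compute $G$. Having taken $\mathcal N$ small, the datum at $R=0$ is as close to $(I,0)$ as we wish. Its solutions in $Y_0$ with $\omega(A)\le0$ then have small energy, so they are close to constant maps and have $A=0$. Constant maps are regular. By the implicit function theorem, for each point $w$ near $\overline Y_0$ there is a unique nearly constant solution $u_w$ with $u_w(0)=w$. The map $w\mapsto j^Nu_w$ is a section of $J_NY$, and $w\mapsto u_w(\infty)$ is homotopic to the inclusion. So the constant term of $G(x)$ is the value of $x_0$ on $\la S\ra$, and this value is zero.\qed

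\subsection{Proof of Theorem~\ref{thm:main}}

Both sides are unchanged by a small increase of $\lambda$, so we may assume that $\lambda$ is irrational. Theorem~\ref{thm:upper} gives $\FF_\lambda H^{2n}(Y)\subset\la E^\vee\mid\nu(E)\le\lambda\ra$, and \eqref{eq:lower} shows that the ranks agree.\qed

\medskip
It follows that both inequalities in \eqref{eq:lower} are equalities. So Proposition~\ref{prop:RZ} is always sharp in the top degree, and we have the following count.

\begin{cor}\label{cor:count}
For irrational $\lambda>0$, $\ \#\{E\mid\nu(E)>\lambda\}=\#\{F\mid\sigma_\lambda(F)=m-n\}$.
\end{cor}

\section{Filtration computation for Higgs moduli}\label{sec:examples}

We prove Theorem~\ref{thm:table} case by case. By Theorem~\ref{thm:main}, we only need to compute $\nu$.

\subsection{Two-dimensional case}

Here $h$ is a single function of weight $d$, so $\nu(C)=\mult(C)/d$ by definition. For $\M_\Gamma$, both $d$ and the largest multiplicity equal $|\Gamma|$ \cite[Proposition 3.12 and proof of Corollary 4.2]{SZ}. This already gives $\FF_\lambda=\MM_\lambda$.

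For Painlev\'e I, II and IV, the core is reduced and $d=6,4,3$. So $\FF_\lambda=\MM_{d\lambda}$ on $H^2$, and the two filtrations agree after rescaling the index.

\begin{remark}
In these three cases the core has a cusp, a tacnode and a triple point, of multiplicities $2,2,3$. Applied to that point, Theorem~\ref{thm:upper} shows that the unit is not in $\FF_\lambda$ for $\lambda<\frac13,\frac12,1$ respectively. These are exactly the values at which it enters, by \cite[Theorem 1.1]{SZ}.
\end{remark}

\subsection{Hilbert scheme case}

The Hitchin map of $\Hilb^n(\M)$ consists of the elementary symmetric functions of the $n$ values of $h$ on the support of a subscheme. Its weights are $d,2d,\dots,nd$.

The punctual Hilbert scheme of length $\ell$ is irreducible of dimension $\ell-1$, and its general point is curvilinear \cite{Br}. Hence the $n$-dimensional components $E$ of the core are indexed by the multisets of pairs $(C_j,\ell_j)$, where $C_j$ is a component of $\Core(\M)$ and $\sum\ell_j=n$. A general point of $E$ is a disjoint union of curvilinear subschemes of lengths $\ell_j$, transverse to $C_j$ at general points.

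Near such a point, $\Hilb^n(\M)$ is analytically a product over the pairs $(C,\ell)$. Choose coordinates $(x,y)$ on $\M$ with $h=y^{\mult(C)}$. The corresponding factor has the chart
\[
(y^\ell+a_1y^{\ell-1}+\dots+a_\ell,\ \ x-b_0-b_1y-\dots-b_{\ell-1}y^{\ell-1}),
\]
in which $E$ is given by $a_1=\dots=a_\ell=0$. Along a general arc centred at our point, $a_\ell$ vanishes to first order. So the $\ell$ roots $y$ have order $1/\ell$, and the corresponding values of $h$ have order $\mult(C)/\ell$. By the Newton polygon, the least order among the $n$ values of $h$ is $\min_k\ord(e_k)/k$, where $e_k$ are their elementary symmetric functions. Therefore
\begin{equation}\label{eq:hilb}
\nu(E)=\min_j\frac{\mult(C_j)}{d\,\ell_j}.
\end{equation}
For the ranks alone we claim no novelty; see the discussion of filtrations in \cite[Section 5]{MZ}.

\subsection{Stable Higgs bundles of any rank}

We begin with an arbitrary weight-one system of dimension $2n$. At a fixed component $F$, the symplectic form pairs the weight spaces $H_k$ and $H_{1-k}$. The core is Lagrangian, and its components are the closures $E_F$ of the downward flows from the fixed components \cite[Section 2]{HH}, \cite[Section 2]{MZ}. Let $k_F$ be the largest weight at $F$. The minimum $F_{\min}$ of $H$ has no negative weights, so $k_{F_{\min}}=1$.

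\begin{prop}\label{prop:weightone}
One has $1/k_F\le\nu(E_F)\le1$. If at every fixed component $F$ all the weights $1,\dots,k_F$ occur, then $\nu(E_F)=1/k_F$ for every $F$.
\end{prop}

\begin{proof}
Take homogeneous coordinates at a point of $F$. Those of positive weight vanish on $E_F$, and each monomial of $h_j$ has degree at least $d_j/k_F$ in them. So $\nu(E_F)\ge1/k_F$.

For irrational $\lambda$, the pairing of weights gives
\[
\sigma_\lambda(F)=n+\sum_{k\ge1}\dim H_k\cdot\big(\lfloor\lambda k\rfloor-\lfloor\lambda(k-1)\rfloor\big).
\]
This exceeds $n$ when $\lambda>1$, so $\nu\le1$ by Corollary~\ref{cor:count}. Under the additional hypothesis, $\sigma_\lambda(F)=n$ exactly when $\lambda<1/k_F$. By Corollary~\ref{cor:count}, the inclusion $\{F\mid1/k_F>\lambda\}\subset\{F\mid\nu(E_F)>\lambda\}$ is then an equality for all irrational $\lambda$.
\end{proof}

Now consider stable Higgs bundles $(V,\theta)$ of coprime rank and degree, on a curve of genus $g\ge2$ with canonical bundle $K$. A fixed point is a Hodge bundle \cite{Si}, that is, $V=V_0\oplus\dots\oplus V_{\ell-1}$ with all $V_i\ne0$ and $\theta(V_i)\subset V_{i+1}\otimes K$. Put $\mathcal E_j=\bigoplus_i\mathcal Hom(V_i,V_{i+j})$. The weight space $H_{-j}$ is the first hypercohomology of the complex
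\[
[\theta,\cdot]:\mathcal E_j\to\mathcal E_{j+1}\otimes K .
\]
This complex is zero for $j<-\ell$, so $k_F\le\ell$. By Proposition~\ref{prop:weightone} and the pairing of weights, the last row of Table~\ref{table} follows from the next lemma.

\begin{lm}
For $0\le j\le\ell-1$, the weight space $H_{-j}$ is nonzero.
\end{lm}

\begin{proof}
Let $\mathcal K_j\subset\mathcal E_j$ be the kernel of $[\theta,\cdot]$. We first show that it is nonzero. At the generic point of the curve, $V$ is a sum of graded Jordan blocks of $\theta$, each occupying an interval of degrees. These intervals cover $\{0,\dots,\ell-1\}$. Choose a block $[a',b']$ containing $j$, and then a block $[a,b]$ containing $b'-j$. Then $a'\le a+j\le b'\le b+j$. So we can send the generator of $[a,b]$ to a nonzero vector of degree $a+j$ in $[a',b']$, and this defines a nonzero endomorphism of degree $j$ commuting with $\theta$.

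The Higgs bundle $(\mathcal End\,V,[\theta,\cdot])$ is semistable of degree $0$ \cite[Section 3]{Si}, so $\deg\mathcal K_j\le0$. As $g\ge2$, Riemann--Roch gives $H^1(\mathcal K_j)\ne0$. This group injects into the first hypercohomology of the complex.
\end{proof}

\section{Comparison with the multiplicity and perverse filtrations}\label{sec:compare}

Let $Y$ be a weight-one system of dimension $2n$, with symplectic form $\Omega$. Let $E$ be a component of the core, and $(\mathcal O,\mathfrak m)$ the local ring of $Y$ at its generic point. This is a regular local ring of dimension $n$, in which the components of $\Psi=(h_j^{d/d_j})$ generate an $\mathfrak m$-primary ideal $\mathfrak a$. By definition, $\mathfrak a\subset\mathfrak m^{d\nu(E)}$. The symplectic form gives a bound in the other direction.

\begin{lm}\label{lm:loj}
The ideal $\mathfrak m^d$ is contained in the integral closure of $\mathfrak a$.
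\end{lm}

\begin{proof}
Let $\gamma:\widetilde Y\to Y$ be the normalised blow-up of the ideal $(\Psi)$. Let $D\subset\widetilde Y$ be a prime divisor mapping onto $E$, and put $a=\ord_D\mathfrak m$ and $b=\ord_D\mathfrak a$. Integral closure is tested on these divisors \cite[Section 9.6.A]{La}, so we must show that $da\ge b$.

Let $t$ be an algebraic local equation of $D$, and pass to the cover $s^d=t$. The rational map $\tilde\gamma=s^{-b}\cdot\gamma$ satisfies $\Psi\circ\tilde\gamma=t^{-b}\,\Psi\circ\gamma$. Since $\Psi$ is proper, $\tilde\gamma$ is regular at a general point of $\{s=0\}$.

Let $\vartheta$ be the contraction of $\Omega$ with the vector field generating the action. It has weight $1$, vanishes on that vector field, and satisfies $d\vartheta=\Omega$. Therefore
\begin{equation}\label{eq:pull}
\gamma^*\Omega=d(s^b\,\tilde\gamma^*\vartheta).
\end{equation}
Near a general point of the Lagrangian $E$, choose holomorphic coordinates with $\Omega=\sum dp_i\wedge dq_i$ and $E=\{p=0\}$. The map $D\to E$ is a submersion at a general point. There we can complete $s$ to coordinates $(s,u_1,\dots,u_{2n-1})$ with $u_i=q_i\circ\gamma$ for $i\le n$. For these $i$,
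\[
(\gamma^*\Omega)(s\partial_s,\partial_{u_i})=s\partial_s(p_i\circ\gamma).
\]
By \eqref{eq:pull}, the left side is divisible by $s^b$. For some $i$, the right side has order exactly $da$ in $s$. Hence $da\ge b$.
\end{proof}

\begin{prop}\label{prop:mult}
The largest multiplicity of a component of the core is $d_1\cdots d_n$, and every component satisfies
\[
\nu(E)^n\le\overline m(E)\le\nu(E).
\]
\end{prop}

\begin{proof}
Write $e(\cdot)$ for the Hilbert--Samuel multiplicity. Since the $h_j$ form a regular sequence in $\mathcal O$,
\[
e(\mathfrak a)=\operatorname{length}(\mathcal O/\mathfrak a)=d^n\,\frac{\mult(E)}{d_1\cdots d_n}.
\]
From $\mathfrak a\subset\mathfrak m^{d\nu(E)}$ we get $e(\mathfrak a)\ge d^n\nu(E)^n$.

Next choose a component $\Psi_j$ of order $d\nu(E)$ along $E$. The ring $\mathcal O'=\mathcal O/(\Psi_j)$ is Cohen--Macaulay, of dimension $n-1$ and multiplicity $d\nu(E)$. Hilbert--Samuel multiplicity is unchanged by integral closure, so Lemma~\ref{lm:loj} gives
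\[
\operatorname{length}(\mathcal O/\mathfrak a)=e(\mathfrak a\mathcal O')\le e(\mathfrak m^d\mathcal O')=d^n\nu(E).
\]
Thus $\nu(E)^n\le\mult(E)/(d_1\cdots d_n)\le\nu(E)$. By Proposition~\ref{prop:weightone}, $\nu(E)\le1$, with equality for $E=F_{\min}$. So the largest multiplicity is $d_1\cdots d_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
The two inclusions follow from Theorem~\ref{thm:main} and Proposition~\ref{prop:mult}.

Consider $\Hilb^n(\M_\Gamma)$, and now let $d=|\Gamma|$. By \cite[Section 4]{MZ}, the component indexed by the pairs $(C_j,\ell_j)$ has multiplicity $n!\prod_j\mult(C_j)^{\ell_j}/\ell_j!$. Thus
\[
\overline m(E)=\prod_j\frac1{\ell_j!}\Big(\frac{\mult(C_j)}d\Big)^{\ell_j},
\]
and we compare this with \eqref{eq:hilb}. The core of $\M_\Gamma$ contains a curve $C$ of multiplicity $1$ and a curve $C'$ of multiplicity $d$.

Let $d>1$. The component with $n$ distinct points on $C$ has $\nu=1/d$ and $\overline m=\nu^n$. The component with one point on $C$ and $n-1$ points on $C'$ has $\overline m=\nu=1/d$. So neither exponent can be improved.

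For any $d$, the component with one subscheme of length $n$ on $C$ has $\nu=1/(dn)$ and $\overline m=1/(d^nn!)$. These are equal only for $n=1$ or $(n,d)=(2,1)$. In the last case there is just one other component, and it has $\nu=\overline m=1$.
\end{proof}

\begin{remark}
In general, no change of index makes the two filtrations agree. In $\Hilb^3(\M_{\Z/2})$, one subscheme of length $3$ on $C'$ gives $(\nu,\overline m)=(\frac13,\frac16)$, whereas three points on $C$ give $(\frac12,\frac18)$. So the two dual classes enter $\FF$ and $\MM$ in opposite orders.
\end{remark}

We end with the perverse filtration $P$ of $h$. By \cite{dCM}, in the normalisation of \cite{Z}, $P_{2n}$ is all of $H^{2n}(Y)$, and $P_{2n-1}$ is the kernel of the restriction to a general fibre of $h$.

\begin{cor}
On the top cohomology of a weight-one system, no nonzero $\FF_\lambda$ is contained in $P_{2n-1}$. Hence $\FF$ and $P$ have no common step other than $0$ and $H^{2n}(Y)$.
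\end{cor}

\begin{proof}
The core has dimension $n$, so $h$ is flat, and a general fibre is homologous to $\sum\mult(E)[E]$. Thus no $E^\vee$ lies in $P_{2n-1}$. By Theorem~\ref{thm:main}, every nonzero $\FF_\lambda$ contains some $E^\vee$.
\end{proof}

This pairing with a general fibre also appears in \cite{Z}. The corollary shows that the refinement of $P$ by $\FF$ on $H^2(\M_\Gamma)$ in \cite[Theorem 4.4]{SZ} must be read rank-wise for $\Gamma\neq0$. Unlike the comparison with $\MM$, it does not hold for the subspaces themselves.

\end{document}
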